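# Short proofs for model checking and validity in propositional and modal inclusion logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hella, Kuusisto, Meier and Virtema proved that model checking for propositional and modal inclusion logic is P-complete under lax semantics and NP-complete under strict semantics. They also proved that modal validity is coNEXP-hard under both. We give short proofs of these results, using one deletion rule, one formula for both model checking lower bounds, and one formula for both validity lower bounds. The deletion rule also yields exponential-size countermodels. Hence lax validity is coNEXP-complete, which settles the lax case of a problem they left open.

## 1. Results and previous work

We write PLInc, Minc and EMinc for propositional, modal and extended modal inclusion logic. Hardness is under logspace many-one reductions. In model checking, the formula is part of the input.

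**Theorem 1** (Hella, Kuusisto, Meier and Virtema [1]).

- (a) Under lax semantics, model checking for each of PLInc, Minc and EMinc is P-complete.
- (b) Under strict semantics, these three problems are NP-complete.
- (c) Under either semantics, validity for Minc, and hence for EMinc, is coNEXP-hard.

We reprove Theorem 1 in Sections 3–5, using no result of [1]. Section 6 covers the two remaining, easier theorems of [1]. Section 7 proves the following addition.

**Theorem 2.** Under lax semantics, validity for Minc and for EMinc is coNEXP-complete.

The upper bound was left open in [1], and I know of no later solution.

### What is simpler

The comparison below is with the arXiv version of [1].

| Step | Proof in [1] | Proof here |
|---|---|---|
| Membership in P | Union closure, a maximal-subteam subroutine, alternating bottom-up and top-down passes, and separate inductions for convergence, soundness and completeness | One deletion rule and one invariant |
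| P- and NP-hardness | Two separate team and formula constructions | One construction, read under the two semantics |
| Lax coNEXP-hardness | Two layers of assignment trees, formulas that store values, diamonds that guess a violated dependency, and a separate test for a false matrix | One tree with a propositional test at its leaves |
| Strict coNEXP-hardness | An adjustment for the strict diamond, which is not spelled out | The same proof, with no adjustment |

### Related work and credit

For a fixed formula of *first-order* inclusion logic, polynomial-time model checking has been proved through fixed-point logic [2], safety games [3] (see also [4]), and translation to dual-Horn satisfiability [5]. The last is the simplest route I know, and it can be adapted to modal logic. Section 3 rests on the same greatest-fixed-point principle, for which I claim no novelty. It applies the principle directly to the semantic clauses, so it needs no translation, game or satisfiability algorithm.

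For (c), I know of no proof other than that of [1]. Hannula [6] proved coNEXP-completeness for a different problem, entailment in quantified propositional inclusion logic.

I keep from [1] the reductions' starting points for (a) and (c), and the use of marker elements to keep subteams nonempty. Using an inclusion atom to say that a nonempty team meets a set is standard [7, 8]. The tree formula in Section 5 is a variant of Ladner's [9], and the atoms that detect conflicts there express anonymity [10]. The reductions in Sections 4 and 5 and the countermodel argument in Section 7 are, to my knowledge, new.

### External facts

We use only the following completeness results, all under logspace reductions.

- Evaluating a monotone Boolean circuit on a given input is P-complete [11].
- CNF satisfiability is NP-complete, and so propositional validity is coNP-complete [12].
- Truth of dependency quantified Boolean formulas, defined in Section 5, is NEXP-complete [13].

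## 2. Definitions

Formulas are built from literals $p,\neg p$ and inclusion atoms $\bar a\subseteq\bar b$ using $\wedge,\vee,\Diamond,\Box$. A formula without inclusion atoms is *classical*. The tuples $\bar a,\bar b$ have equal length. Their entries are proposition letters in Minc and classical formulas in EMinc. For classical formulas, $\neg$ and $\leftrightarrow$ abbreviate the corresponding negation normal forms.

Let $K=(W,R,V)$ be a Kripke model. A *team* is a set $T\subseteq W$. We write $R[T]$ for the set of successors of members of $T$, and $\bar a(w)$ for the tuple of ordinary truth values of $\bar a$ at $w$. *Lax* satisfaction $K,T\models\varphi$ is defined as follows, omitting $K$.

- $T$ satisfies a literal if every member of $T$ does.
- $T\models\bar a\subseteq\bar b$ if for every $w\in T$ there is $v\in T$ with $\bar a(w)=\bar b(v)$.
- $T\models\alpha\wedge\beta$ if $T\models\alpha$ and $T\models\beta$.
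- $T\models\alpha\vee\beta$ if $T=Y\cup Z$ for some $Y\models\alpha$ and $Z\models\beta$.
- $T\models\Diamond\alpha$ if $S\models\alpha$ for some $S\subseteq R[T]$ that contains a successor of every member of $T$.
- $T\models\Box\alpha$ if $R[T]\models\alpha$.

*Strict* semantics also requires $Y\cap Z=\emptyset$ for disjunction, and $S=f[T]$ for the diamond, where $f$ chooses one successor of each member of $T$.

PLInc is Minc without modalities, evaluated on teams of Boolean assignments. Such a team is a special case of a Kripke team with $R=\emptyset$. A formula is *valid* if every team of every model satisfies it.

Two standard facts hold in both semantics, by immediate inductions.

- The empty team satisfies every formula.
- *Flatness:* a team satisfies a classical formula iff each of its members does. (For $\vee$, send each world to one disjunct true there. For $\Diamond$, choose one suitable successor of each world.)

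## 3. Model checking: upper bounds

Fix $\varphi\in\mathrm{EMinc}$ and a model $K$. A *labelling* assigns a set $X_\theta\subseteq W$ to each subformula occurrence $\theta$ of $\varphi$, subject to the rules below. Inclusion atoms count as leaves.

| $\theta$ | Rule for its children | Rule for $\theta$ |
|---|---|---|
| literal | | $X_\theta\subseteq\{w:\theta\text{ is true at }w\}$ |
| $\bar a\subseteq\bar b$ | | $X_\theta\subseteq\{w:\bar a(w)=\bar b(v)\text{ for some }v\in X_\theta\}$ |
| $\alpha\wedge\beta$ | $X_\alpha,X_\beta\subseteq X_\theta$ | $X_\theta\subseteq X_\alpha\cap X_\beta$ |
| $\alpha\vee\beta$ | $X_\alpha,X_\beta\subseteq X_\theta$ | $X_\theta\subseteq X_\alpha\cup X_\beta$ |
| $\Diamond\alpha$ | $X_\alpha\subseteq R[X_\theta]$ | $X_\theta\subseteq\{w:\text{some successor of }w\text{ is in }X_\alpha\}$ |
| $\Box\alpha$ | $X_\alpha\subseteq R[X_\theta]$ | $X_\theta\subseteq\{w:\text{all successors of }w\text{ are in }X_\alpha\}$ |

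Each row restates the corresponding lax clause. For example, the last row says $X_\alpha=R[X_\theta]$. Thus $K,T\models\varphi$ under lax semantics iff some labelling has $X_\varphi=T$.

Every rule has the form $X_\theta\subseteq F(X)$, where $F$ is monotone under componentwise inclusion.

> **Deletion procedure.** Start with $X_\varphi=T$ and all other sets equal to $W$. While some rule $X_\theta\subseteq F(X)$ fails, delete from $X_\theta$ one world outside $F(X)$.

**Invariant.** *Every labelling $Y$ with $Y_\varphi\subseteq T$ satisfies $Y\subseteq X$ throughout the procedure.*

This holds initially. If $Y\subseteq X$, then $Y_\theta\subseteq F(Y)\subseteq F(X)$, so the deleted world is not in $Y_\theta$.

The final $X$ is itself a labelling. Hence $K,T\models\varphi$ iff $X_\varphi=T$ at the end. There are at most $|W|\cdot|\varphi|$ deletions. Each takes polynomial time, since the values $\bar a(w),\bar b(w)$ are given by ordinary bottom-up evaluation of classical formulas. So lax model checking is in P.

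Under strict semantics, guess a team for every subformula occurrence and a successor function for every diamond, and check the defining clauses. So strict model checking is in NP. ∎

## 4. Model checking: one formula for both lower bounds

Let $U$ be a finite set with two distinct elements $t,f$. Suppose we have a nonempty list of *demands* $(u,B)$, where $u\in U$ and $B\subseteq U$. Call $Y\subseteq U$ *supported* if, for every demand $(u,B)$ with $u\in Y$, the set $Y$ meets $B$.

Introduce a letter $p_A$, true exactly at the elements of $A$, for each set $A$ that is $U$, a singleton, or the second component of a demand. Write $p_u$ for $p_{\{u\}}$. Distinct elements receive distinct assignments, so $U$ is a propositional team. Put

$$\gamma=\bigwedge_{(u,B)}\bigl(\neg p_u\vee(p_U\subseteq p_B)\bigr),\qquad \psi=(\neg p_f\wedge\gamma)\vee(\neg p_t\wedge\gamma).$$

**Lemma 3.** *Under lax semantics, $U\models\psi$ iff $U=Y\cup Z$ for supported sets $Y,Z$ with $f\notin Y$ and $t\notin Z$. Under strict semantics the same holds with $Y,Z$ required to be disjoint.*

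*Proof.* It suffices to show that, in either semantics, $Y\models\gamma$ iff $Y$ is supported. Consider the conjunct for $(u,B)$. If it holds and $u\in Y$, then $u$ goes to the right disjunct, whose team must therefore meet $B$. Conversely, if $u\notin Y$, send all of $Y$ to the left. If $Y$ meets $B$, send all of $Y$ to the right. ∎

In any such cover, $t\in Y$ and $f\in Z$.

**Lax semantics: P-hardness.** Given a monotone circuit and its input, let $U$ consist of $t$, $f$ and the gates. The demands are:

- $(t,\{o\})$ for the output gate $o$;
- $(g,\{h\})$ and $(g,\{h'\})$ for each gate $g=h\wedge h'$;
- $(g,\{h,h'\})$ for each gate $g=h\vee h'$;
- $(g,\{f\})$ for each input gate $g$ of value 0.

By induction along the circuit, every gate in a supported set avoiding $f$ has value 1. If the cover exists, then $o\in Y$, so the output is 1. Conversely, if the output is 1, let $Y$ consist of $t$ and the gates of value 1. Let $Z=U\setminus\{t\}$, which meets every demanded set. Both sets are supported.

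**Strict semantics: NP-hardness.** Given a CNF formula, let $U$ consist of $t$, $f$ and both literals of every variable. The demands are $(t,C)$ for each clause $C$, and $(f,\{x,\neg x\})$ for each variable $x$.

If the disjoint cover exists, then $Y$ meets every clause. It contains no complementary pair, because $Z$ meets every such pair. So the formula is satisfiable. Conversely, given a satisfying assignment, let $Y$ consist of $t$ and the true literals, and let $Z=U\setminus Y$.

Both instances can be written out in logspace. Together with Section 3, this proves Theorem 1(a) and (b). ∎

## 5. Validity: one formula for both lower bounds

A *dependency quantified Boolean formula* $\Delta$ consists of:

- universal variables $x_1,\dots,x_{n-1}$;
- existential variables $y_1,\dots,y_k$, with $k\ge1$;
- a tuple $\bar z_j$ of universal variables for each $y_j$;
- a propositional formula $\mu$ in these variables.

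It is *true* if there are Boolean functions $f_j$ such that $\mu$ holds under every assignment to the universal variables when each $y_j$ is set to $f_j(\bar z_j)$.

Take fresh letters $m,m',y_1',\dots,y_k'$, and write $x_n$ for the marker $m$. Define

$$
\begin{aligned}
\chi={}&\bigwedge_{i=1}^{n}\Box^{i-1}\bigl(\Diamond\Box^{n-i}x_i\wedge\Diamond\Box^{n-i}\neg x_i\bigr)\ \wedge\ \Box^n\Bigl(\mu\wedge(m'\leftrightarrow\neg m)\wedge\bigwedge_{j=1}^k(y_j'\leftrightarrow\neg y_j)\Bigr),\\
\beta={}&\bigvee_{j=1}^k\bigl(\bar z_jy_j\subseteq\bar z_jy_j'\bigr),\\
\tau={}&\neg m\vee\bigl((m\subseteq m')\wedge(m\vee\beta)\bigr),\\
\varphi={}&\neg\chi\vee\Box^n\tau.
\end{aligned}
$$

The formula $\chi$ is classical. So $\varphi$ belongs to Minc, and it is computable from $\Delta$ in logspace. Informally, $\chi$ forces a complete table of assignments satisfying $\mu$, and $\tau$ says that two rows of the table violate a dependency.

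**Claim.** *In either semantics, $\varphi$ is valid iff $\Delta$ is false.*

*Proof.* **Suppose $\Delta$ is false,** and take any model and team. Send the worlds that fail $\chi$ to the disjunct $\neg\chi$. We must show that the remaining team $T$ satisfies $\Box^n\tau$, and we may assume $T\ne\emptyset$. Let $S$ be the set of worlds reached from $T$ in exactly $n$ steps. Throughout $S$, the formula $\mu$ holds and each primed letter is the negation of its unprimed version.

Every assignment to $x_1,\dots,x_n$ occurs in $S$. To reach it, start in $T$ and, at step $i$, move to a successor satisfying $\Box^{n-i}x_i$ or $\Box^{n-i}\neg x_i$, as required. Split $S$ into $S_0$ and $S_1$ according to the value of $m$. Then $S_1\neq\emptyset$, and every assignment to $x_1,\dots,x_{n-1}$ occurs in $S_0$.

If each $y_j$ were a function of $\bar z_j$ on $S_0$, these functions would make $\Delta$ true. So for some $j$ there are $u,v\in S_0$ that agree on $\bar z_j$ and differ on $y_j$. The team $\{u,v\}$ satisfies the $j$th atom of $\beta$, and hence $\beta$.

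Therefore $Y=S_1\cup\{u,v\}$ satisfies $m\vee\beta$. It also satisfies $m\subseteq m'$, because both values of $m$ occur in it. Since $S\setminus Y\models\neg m$, we get $S\models\tau$. All these splits are disjoint, so they work in both semantics.

**Suppose $\Delta$ is true,** with functions $f_j$. Take the complete binary tree of depth $n$. At the leaf $a_1\cdots a_n$, set $x_i=a_i$ and $y_j=f_j(\bar z_j)$, and give the primed letters the complementary values. Label the inner nodes arbitrarily. The root satisfies $\chi$. So if the team consisting of the root satisfied $\varphi$, the set of all leaves would satisfy $\tau$.

Some leaves have $m=1$, so a nonempty set $Y$ of leaves would satisfy $(m\subseteq m')\wedge(m\vee\beta)$. No two leaves agree on $\bar z_j$ and differ on $y_j$, so no nonempty set of leaves satisfies $\beta$. Hence $m=1$ and $m'=0$ throughout $Y$. This contradicts $Y\models m\subseteq m'$, so $\varphi$ is not valid. ∎

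This proves (c) and completes the proof of Theorem 1.

## 6. The two remaining theorems of [1]

These results already had short proofs. We use the same substitutions as [1], the first of which comes from [14].

**Proposition 4.** *In either semantics, validity for PLInc is coNP-complete.*

*Proof.* Hardness follows from flatness. For membership, obtain a classical formula $\varphi^\circ$ from $\varphi$ by replacing each atom $\bar a\subseteq\bar b$ with $\bigwedge_i(a_i\leftrightarrow b_i)$. The replacement implies the atom on every team (take $v=w$), so $\varphi^\circ$ implies $\varphi$. On teams of size at most one the two formulas are equivalent. Hence $\varphi$ is valid iff $\varphi^\circ$ is a tautology. ∎

**Proposition 5.** *In either semantics, the validity problems for Minc and EMinc are polynomial-time equivalent.*

*Proof.* Minc is a fragment of EMinc. For the other direction, let $\varphi\in\mathrm{EMinc}$ have modal depth $d$ and at least one inclusion atom. Replace each entry $a$ of an inclusion atom by a fresh letter $p_a$, obtaining $\varphi^+$. Put

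$$\delta=\bigwedge_{i=0}^d\Box^i\bigwedge_a(p_a\leftrightarrow a).$$

On teams satisfying $\delta$, the formulas $\varphi$ and $\varphi^+$ are equivalent, since their atoms are evaluated only at worlds within $d$ steps of the team.

If $\varphi$ is valid, then so is the Minc formula $\neg\delta\vee\varphi^+$: split any team according to the truth of $\delta$. Conversely, suppose $\neg\delta\vee\varphi^+$ is valid. In any model, interpret each $p_a$ by the truth set of $a$. Then $\delta$ holds everywhere, so every team satisfies $\varphi^+$, and hence $\varphi$. ∎

## 7. The matching upper bound for lax validity

We keep only those edges of a countermodel that the deletion procedure uses to refute a box. This adapts the selection method of ordinary modal logic [15].

**Lemma 6.** *Let $\varphi\in\mathrm{Minc}$ have modal depth $d$ and $b$ occurrences of $\Box$. If $\varphi$ is not valid under lax semantics, then it fails on a singleton team in a model with at most $(b+1)^d$ worlds.*

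*Proof.* Let $K,T\not\models\varphi$, and run the deletion procedure of Section 3. If $K$ is infinite, continue transfinitely, taking intersections at limit stages. Intersections preserve the invariant. No pair $(\theta,w)$ is deleted twice, so the run ends, and it ends in a labelling. Since $K,T\not\models\varphi$, some $w_0\in T$ is deleted from $X_\varphi$.

Call the bottom-right rule of the table in Section 3 the *box rule*. Whenever it is used to delete $w$ from $X_{\Box\alpha}$, mark one edge from $w$ to a world outside the current $X_\alpha$. At most $b$ marked edges leave any world. Let $K'$ be $K$ with all unmarked edges removed.

*The same sequence of deletions is legal in $K'$.* Each use of the box rule is still justified by its marked edge. In every other rule, removing edges can only shrink the right-hand side. Here we use that the entries of inclusion atoms are letters, so their values do not depend on edges.

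By the invariant, applied in $K'$, no labelling $Y$ of $K'$ has $Y_\varphi=\{w_0\}$.

Let $K''$ be the restriction of $K'$ to the worlds within $d$ steps of $w_0$. It has at most $1+b+\dots+b^d\le(b+1)^d$ worlds. Suppose it had a labelling $Y$ with $Y_\varphi=\{w_0\}$. A box occurrence lies under fewer than $d$ modalities. So, by the rules for children, every world in a set $Y_{\Box\alpha}$ is fewer than $d$ steps from $w_0$ and has the same successors in $K''$ as in $K'$. Thus $Y$ obeys the box rule in $K'$.

All other right-hand sides can only grow when we pass from $K''$ to $K'$. So $Y$ is a labelling of $K'$, a contradiction. Hence $K'',\{w_0\}\not\models\varphi$. ∎

*Proof of Theorem 2.* To certify that $\varphi\in\mathrm{Minc}$ is not valid, guess a team in a model over the letters of $\varphi$ with at most $(b+1)^d\le 2^{|\varphi|^2}$ worlds. Check by Section 3 that the team fails $\varphi$. This takes exponential time, so validity is in coNEXP. Proposition 5 extends the bound to EMinc, and Theorem 1(c) gives hardness. ∎

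This argument uses the lax clauses. It does not determine the exact complexity of modal validity under strict semantics.
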